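\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dH}{d_{\mathrm{Hof}}}
\newcommand{\ost}{\omega_{\mathrm{st}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Cal}{Cal}

\begin{document}

\title{Elementary spectral invariants from the Borsuk--Ulam theorem}
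\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Edtmair's theorem that area-preserving surface diffeomorphisms admit spectral invariants which obey a Weyl law and which, in the Hamiltonian case, are finite and have small gaps. The necessary holomorphic curves come from the Borsuk--Ulam theorem. We use no Seiberg--Witten theory, curve counts, transversality or neck stretching. The quantitative closing lemma, the simplicity conjecture and the extension of the Calabi homomorphism follow in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

The smooth closing lemma for area-preserving surface maps \cite{AI,CPZ,EH} and the simplicity conjecture \cite{CHS20,CHS21,CHMSS} were first proved with Floer theory. Adapting the max-min constructions of McDuff--Siegel \cite{MSi} and Hutchings \cite{Hut22}, Edtmair \cite{Ed} defined spectral invariants directly from holomorphic curves. They suffice for the simplicity conjecture and for the Hamiltonian case of the closing lemma. His proof has three substantial inputs:
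\begin{itemize}
\item neck stretching without genus bounds, which uses Taubes' compactness theorem for currents, the relative adjunction formula and the writhe bound;
\item the Gromov--Taubes invariant, which supplies the curves;
\item in positive genus, the theorem ``Seiberg--Witten $=$ Gromov'' and the wall crossing formula, which show that this invariant is non-zero.
\end{itemize}
Later max-min invariants \cite{CT,Hut26} also rely on compactness theorems for punctured curves. Mak--Seyfaddini--Smith \cite{MSS} approach the closing lemma on $S^2$ through orbifold Floer theory. We know of no earlier proof of the closing lemma that covers every genus and avoids gauge theory.

Two observations remove all three inputs. First, the max-min can be taken over curves lying above a cylinder of \emph{finite} length, with no condition at the ends. Neck stretching is then replaced by cutting a curve in two. Second, it is enough to use almost complex structures for which curves correspond to maps into one fixed symmetric product of the surface. The universal cover of that space is $\C^g\times\PP^{d-g}$ when $d\geq 2g$. In homogeneous coordinates the Cauchy--Riemann equation becomes semilinear and \emph{odd}. By Borsuk--Ulam it has a solution as soon as the unknowns outnumber the constraints.

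Several ideas are borrowed. The max-min scheme, formula \eqref{eq:cd} and the reduction of the Weyl law to a packing estimate are from \cite{Ed}. Describing curves as sections of a bundle of symmetric products is due to Donaldson--Smith \cite{DS} and, for non-integrable structures, Usher \cite{Ush}. Homogeneous coordinates are used in a similar spirit by Fortune \cite{For} and Givental \cite{Giv}. Furuta \cite{Fur} applies equivariant topology to a finite-dimensional approximation of an elliptic equation, and Sukhov--Tumanov \cite{ST} construct holomorphic discs with Schauder's theorem. Our deduction of the applications follows \cite{Irie,EH,CHS20,CHS21,CHMSS,Ed}, with some shortcuts.

\subsection{Elementary spectral invariants}

Let $(\Sigma,\omega)$ be a closed connected surface of genus $g$ and area $A$, and let $\phi$ be an area-preserving diffeomorphism. The mapping torus $Y_\phi=[0,1]\times\Sigma/(1,x)\sim(0,\phi(x))$ has a projection $t$ to $S^1=\R/\Z$ and a closed $2$-form $\omega_\phi$ induced by $\omega$. For $H\in C^\infty(Y_\phi)$, let $X_H$ be the vertical vector field with $\iota_{X_H}\omega=dH$ on each fibre. Then $\partial_t+X_H$ spans the kernel of $\omega_\phi+dH\wedge dt$, and its return map is $\phi\circ\phi_H^1$.

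An \emph{orbit set} of $H$ of degree $d$ is a sum of closed orbits of $\partial_t+X_H$ of total period $d$. The \emph{relative action spectrum} $\Spec_d(H_+,H_-)$ consists of the numbers
\begin{equation}\label{eq:action}
\int_Z\omega_\phi+\int_{\alpha_+}H_+\,dt-\int_{\alpha_-}H_-\,dt,
\end{equation}
where $\alpha_\pm$ are orbit sets of $H_\pm$ of degree $d$ and $Z$ is an integral $2$-chain with $\partial Z=\alpha_+-\alpha_-$. We call $\phi$ \emph{rational} if the periods of $\omega_\phi$ form a discrete group. Hamiltonian diffeomorphisms are rational.

The next three theorems together form the main result; compare \cite[Theorems 1.3, 1.6 and 1.10]{Ed}.

\begin{theorem}\label{thm:basic}
For $d\geq1$ and $k\geq0$ there are functions $c_{d,k}:C^\infty(Y_\phi)^2\to\R\cup\{+\infty\}$, each either finite or identically $+\infty$, with the following properties.
\begin{enumerate}
\item {\bf (Shift)} $c_{d,k}(H_++C_+,H_-+C_-)=c_{d,k}(H_+,H_-)+d(C_+-C_-)$ for $C_\pm\in\R$.
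\item {\bf (Increasing)} $c_{d,k}\leq c_{d,k+1}$.
\item {\bf (Sublinearity)} $c_{d_1+d_2,k_1+k_2}\leq c_{d_1,k_1}+c_{d_2,k_2}$.
\item {\bf (Non-negativity)} $c_{d,k}(H_+,H_-)\geq0$ whenever $H_+\geq H_-$.
\item {\bf (Spectrality)} For rational $\phi$, a finite value $c_{d,k}(H_+,H_-)$ lies in $\Spec_d(H_+,H_-)$.
\item {\bf (Continuity)} $c_{d,k}$ is $d$-Lipschitz in each entry for the $C^0$ norm.
\item {\bf (Monotonicity)} $c_{d,k_++k_-}(H_+,H_-)\geq c_{d,k_+}(H_+,H_0)+c_{d,k_-}(H_0,H_-)$.
\end{enumerate}
\end{theorem}

\subsection{Weyl law}

Throughout we write $d_0=\max(g,1)$ and $N=d-g+1$. For $d\geq d_0$ put
\begin{equation}\label{eq:cd}
c_d=\sup_{n\geq0}\,(c_{d,nN}-nA).
\end{equation}

\begin{theorem}\label{thm:weyl}
The function $c_d$ has the shift, non-negativity, spectrality and continuity properties above, and also the following ones.
\begin{enumerate}
\item {\bf (Monotonicity)} $c_d(H_+,H_-)\geq c_d(H_+,H_0)+c_d(H_0,H_-)$.
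\item {\bf (Vanishing)} $c_d(H,H)=0$ whenever $c_d$ is finite.
\item {\bf (Weyl law)} As $d\to\infty$ through degrees for which $c_d$ is finite,
\[
\frac{c_d(H_+,H_-)}{d}\longrightarrow A^{-1}\int_{Y_\phi}(H_+-H_-)\,dt\wedge\omega_\phi.
\]
\end{enumerate}
\end{theorem}

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
If $\phi$ is Hamiltonian and $d\geq d_0$, then $c_d$ and all $c_{d,k}$ are finite, and
\[
c_{d,1}(H,H)\leq\frac{A}{d-g+1}\qquad\text{for every }H.
\]
\end{theorem}

This rests on the following existence theorem, which is the heart of the paper.

\begin{theorem}\label{thm:curves}
Let $j_0$ be a complex structure on $\Sigma$. Let $J$ be an almost complex structure on $S^2\times\Sigma$ which makes the projection to $S^2=\PP^1$ holomorphic and restricts to $j_0$ on every fibre. Let $d\geq d_0$ and $c\geq0$. Then any set $P$ of fewer than $(c+1)(d-g+1)$ points lies on a closed, possibly disconnected, $J$-holomorphic curve in the class $d[S^2]+c[\Sigma]$.
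\end{theorem}

\subsection{Relationship with Edtmair's invariants}

Our functions depend on auxiliary choices, chiefly a complex structure on the fibres. We do not claim that they equal those of \cite{Ed}. Edtmair lists two further properties, which compare his invariants with Hutchings' capacities of Liouville domains and with Gromov--Taubes invariants. They are his tools for proving the Weyl law, finiteness and the closing lemma, and we need neither. The second also holds here (Remark \ref{rem:closed}). We do not prove the first; Lemma \ref{lem:packing}, on holomorphically embedded balls, takes its place. We also do not reprove finiteness for non-Hamiltonian rational $\phi$, which \cite{Ed} quotes from periodic Floer homology.

\subsection{Quantitative closing lemmas}

Let $\UU\subset\Sigma$ be open, $0<a<\operatorname{area}(\UU)$ and $0<l<1$. A smooth function $H\geq0$ on $[0,1]\times\Sigma$ is \emph{$(\UU,a,l)$-admissible} if it vanishes for $t$ near $0,1$ and for $x\notin\UU$, and if $H\geq1$ on $I_0\times D$ for an interval $I_0\subset(0,1)$ of length $l$ and a disc $D\subset\UU$ of area $a$.

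\begin{theorem}[\cite{EH,Ed}]\label{thm:closing}
Suppose that $\phi$ is Hamiltonian, $H$ is $(\UU,a,l)$-admissible and $0<\delta\leq a/l$. Then there is $\tau\in[0,\delta]$ such that $\phi\circ\phi^1_{\tau H}$ has a periodic point in $\UU$ of period at most $g+\lfloor A/(l\delta)\rfloor$.
\end{theorem}

\subsection{Simplicity conjecture and extension of Calabi}

Let $\Sigma'$ be a compact connected surface with an area form, possibly with boundary. Let $\Ham(\Sigma')$ be the group of time-one maps of Hamiltonians supported in its interior. The norm $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$ induces Hofer's bi-invariant metric $\dH$ on this group. Write $\overline{\Ham}(\Sigma')$ for its $C^0$ closure in the identity component of the group of area-preserving homeomorphisms fixing a neighbourhood of $\partial\Sigma'$.

\begin{theorem}[\cite{CHS20,CHS21,CHMSS}]\label{thm:simple}
$\overline{\Ham}(\Sigma')$ has a non-trivial proper normal subgroup.
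\end{theorem}

When $\partial\Sigma'\neq\emptyset$, the formula $\Cal(\phi_H^1)=\int H\,dt\wedge\omega$ defines a homomorphism on $\Ham(\Sigma')$. An element of $\overline{\Ham}(\Sigma')$ is a \emph{hameomorphism} (cf.\ \cite{OM}) if it is a $C^0$ limit of maps $\phi^1_{H_n}$, where $H_n$ converges in the norm $\|\cdot\|$ to a continuous function.

\begin{theorem}[\cite{CHMSS}]\label{thm:calabi}
If $\partial\Sigma'\neq\emptyset$, then $\Cal$ extends to a homomorphism on the group of hameomorphisms.
\end{theorem}

\noindent{\bf Organization.} In \S\ref{sec:construction} we build the invariants and prove Theorems \ref{thm:basic}--\ref{thm:finite}, assuming Theorem \ref{thm:curves}. That theorem is proved in \S\ref{sec:curves}. The applications occupy \S\ref{sec:applications}. The appendix contains two standard facts about the action spectrum.

\section{Elementary construction of spectral invariants}\label{sec:construction}

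\subsection{Almost complex structures}

If $\phi=\phi_L^1$ is Hamiltonian, the map $[t,x]\mapsto(t,\phi_L^t(x))$ identifies $(Y_\phi,\omega_\phi)$ with $(S^1\times\Sigma,\omega+dL\wedge dt)$. In this case we define the invariants of $(H_+,H_-)$ to be those of $(L+H_+,L+H_-)$ for the identity map. The action spectra agree. So we may assume that $\phi$ is either the identity or not Hamiltonian.

Fix a positively oriented complex structure $j_0$ on the fibres of $Y_\phi$, independent of $t$ if $\phi=\id$. Let $I$ be a bounded open interval with coordinate $s$. We use almost complex structures $J$ on $I\times Y_\phi$ which restrict to a positively oriented complex structure $j$ on each fibre of $I\times Y_\phi\to I\times S^1$ and satisfy
\[
J\partial_s=\partial_t+\xi
\]
for some vertical vector field $\xi$. \emph{If $\phi=\id$ we also require $j=j_0$.} We call such $J$ \emph{admissible}. No taming condition is imposed.

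A function $K$ on $I\times Y_\phi$ determines an admissible structure $J_K$, given by $(j,\xi)=(j_0,X_K)$, and a closed form $\Omega_K=\omega_\phi+d(K\,dt)$. This form is positive on the fibres. For any admissible $J$, every non-vertical complex line contains a vector $e=\partial_s+\eta$ with $\eta$ vertical, and
\begin{equation}\label{eq:density}
\Omega_K(e,Je)=\partial_sK+|\eta|^2+\omega(\eta,\xi-X_K),\qquad |\eta|^2=\omega(\eta,j\eta).
\end{equation}
In particular, if $\partial_sK\geq0$ then $\Omega_K$ is non-negative on $J_K$-complex lines. Where $\partial_sK>0$ it is symplectic and compatible with $J_K$, because $\partial_s$ and $\partial_t+X_K$ are $\Omega_K$-orthogonal to the fibres.

\subsection{Pseudo-holomorphic curves and energy}

A \emph{curve} is a proper $J$-holomorphic map $u$ from a Riemann surface without boundary, non-constant on each component. Its domain may be disconnected and of infinite type. For a curve in $I\times Y_\phi$, the projection to $I\times S^1$ is proper and holomorphic. The number of preimages of a generic point is the \emph{degree} of $u$.

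Suppose that $J=J_{H_-}$ near the left end of $I$ and $J=J_{H_+}$ near the right end. An \emph{interpolation} is a function $K$ equal to $H_-$ and $H_+$ near these ends. The \emph{energy} of $u$ is
\[
\E(u)=\int u^*\Omega_K\in\R\cup\{+\infty\}.
\]
This makes sense because, by \eqref{eq:density}, the integrand is non-negative outside a compact set. By Stokes' theorem it does not depend on the interpolation.

\subsection{Definition of $c_{d,k}$}

\begin{definition}
A \emph{$k$-test} for $(H_+,H_-)$ is a triple $(I,J,P)$, with $I$ and $J$ as above and $P\subset I\times Y_\phi$ a set of at most $k$ points. We put
\[
c_{d,k}(H_+,H_-)=\sup_{(I,J,P)}\ \inf_u\ \E(u),
\]
where $u$ ranges over the curves of degree $d$ through $P$, and $\inf\emptyset=+\infty$.
\end{definition}

The Hamiltonians are allowed to be degenerate.

\subsection{Packing}

Write $B_r\subset\C^2$ for the open ball of radius $r$ about $0$, and put $B(b)=B_{\sqrt{b/\pi}}$. We use three classical facts about analytic subsets $C$ of pure dimension one \cite[\S\S15--17]{Chi}.
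\begin{itemize}
\item (Lelong) The ratio $\operatorname{area}(C\cap B_r)/\pi r^2$ is non-decreasing in $r$.
\item (Bishop) A sequence of such sets with locally bounded areas has a subsequence converging locally, in the Hausdorff sense, to another such set. Area is lower semicontinuous under this convergence.
\item (Stoll) If $C\subset\C^2$ and $\operatorname{area}(C\cap B_r)\leq\mu\pi r^2$ for all $r$, then $C$ is algebraic of degree at most $\mu$.
\end{itemize}

\begin{lem}[Packing]\label{lem:packing}
Let $I$ and $J$ be as in a test for $(H_+,H_-)$, and let $K$ be an interpolation with $\Omega_K\geq0$ on complex lines. Let $\psi_i:B(b_i)\to I\times Y_\phi$ be finitely many holomorphic embeddings with disjoint images, such that $\psi_i^*\Omega_K\geq\ost$ on complex lines. If $m_i\geq1$ and $k\geq\sum m_i(m_i+1)/2$, then
\[
c_{d,k}(H_+,H_-)\geq\sum m_ib_i.
\]
\end{lem}

\begin{proof}
The set $\Lambda_m=\{(p,q)\in\Z_{\geq0}^2:p+q<m\}$ has $m(m+1)/2$ points. A polynomial of degree less than $m$ that vanishes on it is zero. Indeed, it vanishes at $m$ points of the first axis, so it is divisible by the second coordinate, and we can use induction.

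Fix $\mu<m$. We claim that, for some $n>m$, every analytic curve in $B_n$ through $\Lambda_m$ has area at least $\mu\pi n^2$. Otherwise choose a counterexample $C_n$ for each $n$. By Lelong, $\operatorname{area}(C_n\cap B_r)\leq\mu\pi r^2$ for $r\leq n$. By Bishop and Stoll, a subsequence converges to an algebraic curve of degree less than $m$ through $\Lambda_m$. This is impossible.

Given $\mu_i<m_i$, rescaling now yields $m_i(m_i+1)/2$ points in $B(b_i)$ such that every analytic curve through them has area at least $\mu_ib_i$. Let $P$ consist of the images of all these points. A curve through $P$ is proper, so it meets each ball in an analytic curve. Hence its energy is at least $\sum\mu_ib_i$. Let $\mu_i\to m_i$.
\end{proof}

\subsection{Proofs of basic properties}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
Property (2) holds by definition, and (3) follows by taking unions of curves. For (4), use the test $J=J_K$ with $\partial_sK\geq0$. Adding functions $C_\pm(t)$ to $H_\pm$ does not change the tests, and it adds $d\int_0^1(C_+-C_-)\,dt$ to every energy. This gives (1). Together with (4) it shows that $c_{d,k}>-\infty$.

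For (7), take a $k_-$-test for $(H_0,H_-)$ and a $k_+$-test for $(H_+,H_0)$, and place the second immediately to the right of the first. The result is a test for $(H_+,H_-)$. A curve for this test restricts to a curve for each of the two pieces, and its energy is at least the sum of theirs.

By (4) and (7), $c_{d,k}$ is non-decreasing in $H_+$ and non-increasing in $H_-$. Shifting by functions of $t$, we obtain
\begin{equation}\label{eq:lip}
c_{d,k}(G,H_-)\leq c_{d,k}(H,H_-)+d\int_0^1\max(G_t-H_t)\,dt,
\end{equation}
and a similar bound in the second entry. This gives (6) and shows that finiteness does not depend on the Hamiltonians.

For (5), let $c=c_{d,k}(H_+,H_-)$ be finite and let $\epsilon>0$. Choose a test all of whose curves have energy greater than $c-\epsilon$. Lengthen it by a collar of length one at each end, with $J=J_{H_\pm}$ there. The longer test has a curve $u$ of energy less than $c+\epsilon$, so the collars carry energy less than $2\epsilon$.

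On a local branch $w(s,t)$ of $u$ over a collar, the energy density is $|\partial_tw-X_{H_\pm}|^2$ by \eqref{eq:density}. Hence each collar contains a circle $\{s\}\times S^1$, free of critical values of the projection, over which $u$ is a collection of loops $\alpha_\pm$ with
\[
\int_{\alpha_\pm}|\partial_tw-X_{H_\pm}|^2\,dt<2\epsilon.
\]
The part of $u$ between these two circles has energy within $\epsilon$ of $c$. By Stokes' theorem this energy equals \eqref{eq:action}, where $Z$ is the projection of that part to $Y_\phi$. Let $\epsilon\to0$ and apply Lemma \ref{lem:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Shift, non-negativity, continuity, monotonicity and \eqref{eq:lip} pass to the supremum \eqref{eq:cd}. So does spectrality, since the spectrum is closed and invariant under $A\Z$. Vanishing follows from $0\leq 2c_d(H,H)\leq c_d(H,H)$.

Put $V=\int(H_+-H_-)\,dt\wedge\omega_\phi$. When $c_d$ is finite we have $c_d(H_+,H_-)+c_d(H_-,H_+)\leq0$. So the Weyl law follows once we show, for all pairs, that
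\begin{equation}\label{eq:liminf}
\liminf_{d\to\infty}c_d(H_+,H_-)/d\geq V/A.
\end{equation}
After a shift we may assume $H_+>H_-$. Take $I=(-1,2)$ and an interpolation $K$ with $\partial_sK>0$ on $M=(0,1)\times Y_\phi$ and $\partial_sK=0$ elsewhere. Then $(M,\Omega_K)$ has volume $V$. Fix a small $\epsilon>0$.

Near a point $p\in M$ use coordinates $(s,t,w)$, where $w$ is holomorphic on the fibre through $p$ and constant along $\partial_s$ and $\partial_t$. Let $J^p$ be the structure which has constant coefficients in these coordinates and equals $J_K$ at $p$. It is admissible and integrable. Choose linear $J^p$-holomorphic coordinates in which $\ost=(1-\epsilon/2)\Omega_K$ at $p$. On a small neighbourhood $O_p$ the following hold:
\begin{itemize}
\item $\Omega_K\geq\ost$ on $J^p$-complex lines;
\item Euclidean volume is at least $1-\epsilon$ times $\Omega_K$-volume;
\item $\Omega_K$ tames every structure between $J^p$ and $J_K$, where we take convex combinations of the fields $\xi$ and of the Beltrami coefficients of $j$.
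\end{itemize}
Up to a null set, $M$ is a countable disjoint union of open sets, each inside some $O_p$. Apply Vitali's covering theorem in each of them. This gives finitely many disjoint closed coordinate balls $\overline{B(b_i)}\subset O_{p_i}$ with $\sum b_i^2/2\geq(1-2\epsilon)V$. Let $J$ equal $J^{p_i}$ on the $i$-th ball, and interpolate to $J_K$ in disjoint small neighbourhoods of the balls. Then Lemma \ref{lem:packing} applies.

Take $m_i=\lfloor b_iN/A\rfloor$, $k=\sum m_i(m_i+1)/2$ and $n=\lceil k/N\rceil$. As $d\to\infty$,
\[
c_d(H_+,H_-)\geq\sum m_ib_i-nA=\frac NA\sum b_i^2-\frac N{2A}\sum b_i^2+O(1)\geq(1-2\epsilon)\frac{NV}{A}+O(1).
\]
This proves \eqref{eq:liminf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may take $\phi=\id$. Given a $k$-test for $(0,0)$, embed $I\times S^1$ in $S^2$ by $e^{2\pi(s+it)}$ and extend $J$ by the product structure. Theorem \ref{thm:curves} with $c=\lfloor k/N\rfloor$ gives a closed curve through $P$ on which $\omega$ has integral $cA$. The part outside $I\times S^1\times\Sigma$ contributes a non-negative amount. Using the interpolation $K=0$, we get
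\[
c_{d,k}(0,0)\leq A\lfloor k/N\rfloor.
\]
Thus $c_{d,k}$ and $c_d$ are finite. By monotonicity and continuity,
\[
k\,c_{d,1}(H,H)\leq c_{d,k}(H,H)\leq kA/N+2d\max|H|.
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{remark}\label{rem:closed}
Although we never use it, Edtmair's closed curve upper bound also follows by restriction. Let $H_+>H_-$, and suppose that the region between their graphs in $(\R\times Y_\phi,ds\wedge dt+\omega_\phi)$ embeds symplectically in a closed $4$-manifold $(X,\Omega)$. Let $Z\in H_2(X)$ have non-zero Gromov--Taubes invariant, index $2k$ and intersection number $d$ with a fibre.

Given a $k$-test, identify the region with $(\overline I\times Y_\phi,\Omega_K)$, where $K$ is affine in $s$. By \eqref{eq:density}, a deformation $\Omega+\beta(s)\,ds\wedge dt$, with $\beta\geq0$ compactly supported in $I$, tames $J$. Extend $J$ to a tame structure on $X$. Deformation invariance \cite{McD} provides a closed curve in the class $Z$ through $P$. Its part in $I\times Y_\phi$ has finite area, so the affine $K$ computes its energy, which is at most $\langle Z,[\Omega]\rangle$. Hence $c_{d,k}(H_+,H_-)\leq\langle Z,[\Omega]\rangle$.
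\end{remark}

\section{Existence of holomorphic curves}\label{sec:curves}

In this section we prove Theorem \ref{thm:curves}. We use two local facts about $\dbar$.
\begin{itemize}
\item A continuous function whose $\dbar$-derivative is bounded away from a finite set lies in $W^{1,4}_{\mathrm{loc}}$.
\item (Similarity principle \cite[Theorem 2.3.5]{MS}) If $F\in W^{1,4}_{\mathrm{loc}}$ takes values in $\C^n$ and $|\dbar F|\leq C|F|$, then locally $F=\Theta h$, where $h$ is holomorphic and $\Theta$ is a continuous map to $GL_n(\C)$.
\end{itemize}

\subsection{A Borsuk--Ulam lemma}

\begin{lem}\label{lem:BU}
Let $\mathcal V,\mathcal Y,\mathcal W$ be finite-dimensional real normed spaces with $\dim\mathcal W<\dim\mathcal Y$, and let $S$ be the unit sphere of $\mathcal Y$. Let $\Phi:\mathcal V\times S\to\mathcal V$ be continuous, bounded and even in $y\in S$. Let $\Psi:\mathcal V\times S\to\mathcal W$ be continuous and odd in $y$. Then there is a point $(v,y)$ with $\Phi(v,y)=v$ and $\Psi(v,y)=0$.
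\end{lem}

\begin{proof}
By radial projection we may assume that the norms are Euclidean. Take $R>\sup|\Phi|$. Consider the symmetric convex body of pairs $(y,M)\in\mathcal Y\times\operatorname{Hom}(\mathcal Y,\mathcal V)$ with $|y|\leq1$ and $\|M\|\leq R$. Writing $\hat y=y/|y|$, define
\[
(y,M)\longmapsto\big(\,|y|\,\Psi(M\hat y,\hat y),\ M-\langle y,\cdot\rangle\,\Phi(M\hat y,\hat y)\,\big),
\]
with value $(0,M)$ at $y=0$. This map is continuous and odd, and its target has smaller dimension than its source. By the Borsuk--Ulam theorem it has a zero on the boundary of the body. At this zero $\|M\|<R$, so $|y|=1$. Take $v=My$.
\end{proof}

\subsection{Maps to the symmetric product}

In a holomorphic coordinate $z$ on $S^2$, the graph of a local map $w$ to $\Sigma$ is $J$-holomorphic exactly when
\begin{equation}\label{eq:CR}
\dbar w=\nu(z,w).
\end{equation}
Here $\nu$ is a smooth $(0,1)$-form on $S^2$ with values in vector fields on $\Sigma$, determined by $J$.

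Let $\Sigma_d$ be the $d$-th symmetric product of $(\Sigma,j_0)$. It is a complex manifold. To obtain a chart near a divisor, embed a neighbourhood of its support holomorphically in $\C$ and take the elementary symmetric functions of the $d$ points $w_1,\dots,w_d$. For $x\in\Sigma$, let $D_x\subset\Sigma_d$ be the hypersurface of divisors containing $x$.

Push the vector $(\nu(z,x_1),\dots,\nu(z,x_d))$ forward under $\Sigma^d\to\Sigma_d$. The result does not depend on the order of the points. It therefore defines a \emph{continuous} field $\hat\nu$ on $S^2\times\Sigma_d$. We will need no more regularity than this.

\begin{lem}\label{lem:taut}
Let $U:S^2\to\Sigma_d$ be continuous, and suppose that $\dbar U=\hat\nu(z,U)$ holds weakly away from a finite set. Then $\{(z,x):x\in U(z)\}$ is the image of a closed $J$-holomorphic curve in the class $d[S^2]+([U]\cdot[D_x])[\Sigma]$. Each component of this curve is somewhere injective, though components may be repeated.
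\end{lem}

\begin{proof}
The map $U$ is of class $W^{1,4}$. Let $r$ be the largest number of distinct points in any $U(z)$, and let $\Gamma$ be the closed set of $z$ where there are fewer. In a chart as above, consider the symmetric polynomial
\[
q=\sum_{E\subset\{1,\dots,d\},\ |E|=r}q_E,\qquad q_E=\prod_{i<j\text{ in }E}(w_i-w_j)^2.
\]
Since $\nu$ is Lipschitz in $w$, the derivative of $q_E$ along $(\nu(z,w_i))_i$ is bounded by $C|q_E|$. At a divisor with at most $r$ distinct points, all the non-zero $q_E$ are equal. Consequently $\Gamma$ is locally the zero set of $q\circ U$, and $|\dbar(q\circ U)|\leq C|q\circ U|$. By the similarity principle, the set of accumulation points of $\Gamma$ is open as well as closed. Since $\Gamma\neq S^2$, it follows that $\Gamma$ is finite.

Away from $\Gamma$, the $r$ distinct points of $U(z)$ move continuously and have locally constant multiplicities. Each is the average of a cluster of the $w_i$, which is a local holomorphic function on $\Sigma_d$. So each solves \eqref{eq:CR}. These points form an $r$-sheeted covering of $S^2\setminus\Gamma$. Complete it to a branched covering $\zeta:S\to S^2$.

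The tautological map $w$ to $\Sigma$ extends continuously over each added point, because its set of limit values there is connected and finite. It is then a $W^{1,4}$ solution of the pullback of \eqref{eq:CR}, hence smooth by elliptic regularity. Repeat each component of $(\zeta,w)$ according to its multiplicity. The total degree over $S^2$ is now $d$.

Finally, let $x$ be a regular value of $w$ outside $w(\zeta^{-1}(\Gamma))$. The hypersurface $D_x$ has local equation $\prod(w_i-x)=0$. Hence $[U]\cdot[D_x]$ is the signed count of $w^{-1}(x)$, which is $\deg w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curves} for $d\geq2g$}

\noindent{\bf Step 1:} {\it Homogeneous coordinates.}
For $d\geq2g$, the Abel--Jacobi map exhibits $\Sigma_d$ as the projectivization of a holomorphic vector bundle of rank $N$ over the Jacobian \cite[VII.2]{ACGH}. Its fibres are complete linear systems without base points, so $D_x$ cuts out a hyperplane in each. Holomorphic vector bundles on $\C^g$ are trivial \cite{Gra}. We thus obtain a holomorphic covering
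\[
\C^g\times\PP^{N-1}\longrightarrow\Sigma_d.
\]
Since $\C^g$ is contractible, the preimage of $D_x$ has the form $\{(v,[F]):\ell_x(v)F=0\}$ for a continuous family of non-zero linear forms $\ell_x(v)$.

Lift $\hat\nu$ to this covering. Its $\C^g$-component $b(z,v,[F])$ is bounded, since it is the image of $\hat\nu$ under the differential of the Abel--Jacobi map. Let $Q(z,v,F)$ be the vector orthogonal to $F$ which projects to the $\PP^{N-1}$-component, and put $Q(z,v,0)=0$. Then $Q$ is continuous and
\[
Q(z,v,\lambda F)=\lambda Q(z,v,F)\quad(\lambda\in\C),\qquad |Q(z,v,F)|\leq C|F|\quad\text{for bounded }v.
\]
By homogeneity, $Q$ makes sense when $F$ is a section of $\OO(c)^{\oplus N}$ over $S^2$. We seek such a section $F\not\equiv0$ and a map $v:S^2\to\C^g$ with
\begin{equation}\label{eq:system}
\dbar v=b(z,v,[F]),\qquad \dbar F=Q(z,v,F),\qquad \ell_x(v(z))F(z)=0\ \text{ for }(z,x)\in P.
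\end{equation}

\smallskip
\noindent{\bf Step 2:} {\it Approximate solutions.}
The operator $\dbar:W^{1,4}\to L^4$ is surjective on the bundles $\OO^{\oplus g}$ and $\OO(c)^{\oplus N}$. On the second, its kernel $\mathcal H$ has complex dimension $(c+1)N$. Choose bounded right inverses $T'$ and $T$, respectively. As operators $L^4\to C^0$ they are compact. They are therefore norm limits of finite rank operators $T_n'$ and $T_n$, obtained for example by interpolating with fine partitions of unity.

Put $b_n(z,v,F)=\min(1,n|F|)\,b(z,v,[F])$. This function is continuous, uniformly bounded and even in $F$. Let
\[
\mathcal V=\operatorname{im}T_n',\qquad \mathcal Y=\mathcal H\oplus\operatorname{im}T_n,\qquad \mathcal W=\operatorname{im}T_n\oplus\C^{P}.
\]
Give $\mathcal Y$ the norm $\|h\|_{C^0}+\|f\|_{C^0}$. For $y=(h,f)$ write $F=h+f$, and define
\[
\Phi(v,y)=T_n'\,b_n(\cdot,v,F),\qquad
\Psi(v,y)=\Big(f-T_nQ(\cdot,v,F),\ \big(\ell_x(v(z))F(z)\big)_{(z,x)\in P}\Big).
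\]
The hypothesis $|P|<(c+1)N$ says exactly that $\dim\mathcal W<\dim\mathcal Y$. Lemma \ref{lem:BU} gives a solution $(v_n,h_n,f_n)$.

\smallskip
\noindent{\bf Step 3:} {\it The limit.}
The maps $v_n$ are uniformly bounded because $b$ is, and $|F_n|\leq1$. So $Q(\cdot,v_n,F_n)$ is uniformly bounded. Since $T$ and $T'$ are compact, a subsequence of $(v_n,h_n,f_n)$ converges uniformly to some $(v,h,f)$. With $F=h+f$, the point constraints hold and
\[
f=TQ(\cdot,v,F),\qquad \|h\|_{C^0}+\|f\|_{C^0}=1.
\]
If $F$ vanished identically, then so would $f$, and hence $h$. Thus $F\not\equiv0$, and $\dbar F=Q(\cdot,v,F)$. By the similarity principle, $F$ has finitely many zeros. Therefore $b_n(\cdot,v_n,F_n)\to b(\cdot,v,[F])$ almost everywhere, and so in $L^4$. It follows that $v=T'b(\cdot,v,[F])$. This solves \eqref{eq:system}.

\smallskip
\noindent{\bf Step 4:} {\it The curve.}
By the similarity principle again, near a zero $z_i$ we have $F=(z-z_i)^{n_i}\tilde F$, where $n_i\geq1$ and $\tilde F$ is continuous and non-zero. So $[F]$ extends continuously to $S^2$. Regarding $F$ as a section of $\OO(c)\otimes[F]^*\OO(-1)$ and counting zeros, we find $\deg[F]=c-\sum n_i$.

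Let $U:S^2\to\Sigma_d$ be the projection of $(v,[F])$. Then $[U]\cdot[D_x]=\deg[F]$. Take the curve given by Lemma \ref{lem:taut}, and add $n_i$ copies of the fibre $\{z_i\}\times\Sigma$ for each $i$. The result has class $d[S^2]+c[\Sigma]$. It contains each $(z,x)\in P$, because either $F(z)=0$ or $U(z)\in D_x$. Note that all its components are somewhere injective. \qed

\subsection{Proof of Theorem \ref{thm:curves} for $g\leq d<2g$}

Here $g\geq1$. We use positivity of intersections and the adjunction inequality \cite[\S2.6]{MS}. The latter says that a connected, somewhere injective curve in a class $C$ has genus at most $1+\frac12(C\cdot C-c_1(C))$. For $C=e[S^2]+m[\Sigma]$ this bound equals $(e-1)(m-1)+gm$. If $e\geq1$, it is non-negative only when $m\geq1$ or $(e,m)=(1,0)$.

Apply the case already proved with degree $2g$, with $c=0$ and with a single point. The numbers $m$ of the components are non-negative and sum to zero, so every component is a section in the class $[S^2]$. Thus such a section passes through every point. Distinct ones are disjoint, since $[S^2]\cdot[S^2]=0$.

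Now let $c$ and $P$ be given. Choose $2g-d$ of these sections that miss $P$, and add $c+1$ points on each of them to $P$. The enlarged set has fewer than $(c+1)(g+1)$ points, so it lies on a curve in the class $2g[S^2]+c[\Sigma]$. This curve has intersection number $c$ with each chosen section, yet meets it in at least $c+1$ points. Hence each chosen section is a component. Delete one copy of each. \qed

\section{Applications}\label{sec:applications}

From now on all invariants are those of the identity map, so Hamiltonians are functions on $S^1\times\Sigma$. Both parts of this section use the following form of Irie's argument \cite{Irie}.

\begin{lem}\label{lem:constant}
Let $L$ be supported in $(\frac12,1)\times\Sigma$, and let $H$ and $X_H$ vanish outside $(0,\frac12)\times\UU$. Suppose that for every $\tau\in[0,1]$ the map $\phi_L^1\circ\phi^1_{\tau H}$ has no periodic point of period at most $d$ in $\UU$. Then $c_{d,k}(L+H,\cdot)=c_{d,k}(L,\cdot)$ for all $k$.
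\end{lem}

\begin{proof}
During the time interval $[0,\frac12]$, an orbit set of $L+\tau H$ of degree $d$ rests at points outside $\UU$. So these orbit sets do not depend on $\tau$, and $H$ vanishes along them. Hence $\Spec_d(L+\tau H,H_-)$ does not depend on $\tau$. If $c_{d,k}$ is finite, then $\tau\mapsto c_{d,k}(L+\tau H,H_-)$ is a continuous function with values in this set. By Lemma \ref{lem:null} it is constant.
\end{proof}

\subsection{Quantitative closing lemmas}

\begin{proof}[Proof of Theorem \ref{thm:closing}]
Put $d=g+\lfloor A/(l\delta)\rfloor$. Then $A/N<l\delta\leq a$. Fix $b$ with $A/N<b<l\delta$. The interior of $D$ contains a symplectically embedded closed round disc $D'$ of area $b$. Choose $j_0$ to be standard on $D'$. Choose also a function $\chi:\Sigma\to[0,1]$ supported in $D$ and equal to $1$ on $D'$.

Let $\mu(s,t)\geq0$ have compact support in $(0,1)\times(0,\frac12)$ and integral less than $l\delta$, and let it equal the constant $b/\operatorname{area}(\Delta)$ on a round disc $\Delta$. Put $\rho(t)=\int_0^1\mu(s,t)\,ds$. Since $\int\rho<l\delta$, there is a diffeomorphism $\theta:[0,\frac12]\to[0,1]$ with $\delta\theta'\geq\rho$ and $\theta(\operatorname{supp}\rho)\subset I_0$. Replace $H$ by $\theta'(t)H(\theta(t),x)$, extended by zero. This does not change the maps $\phi^1_{\tau H}$, and now $\delta H\geq\rho\chi$. Write $\phi=\phi_L^1$ with $L$ supported in $(\frac12,1)\times\Sigma$.

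Consider the interpolation $K=L+\chi(x)\int_0^s\mu(s',t)\,ds'$ from $L$ to $L+\rho\chi$. It satisfies $\partial_sK\geq0$. On $\Delta\times D'$ the structure $J_K$ is the product structure and $\Omega_K=\mu\,ds\wedge dt+\omega$. So $\Delta\times D'$ is a standard polydisc whose factors have area $b$, and it contains $B(b)$. By Lemma \ref{lem:packing} and Theorem \ref{thm:finite},
\[
c_{d,1}(L+\delta H,L)\geq c_{d,1}(L+\rho\chi,L)\geq b>A/N\geq c_{d,1}(L,L).
\]
Since $H\geq0$, the field $X_H$ vanishes wherever $H$ does. Lemma \ref{lem:constant}, applied to $\delta H$, now gives the required periodic point.
\end{proof}

\subsection{Simplicity conjecture and extension of Calabi}

Let $\Sigma$ be the closed surface obtained from $\Sigma'$ by attaching a disc to each boundary circle, if there are any. As in \cite{Ed}, we use two known facts about surfaces. Neither involves holomorphic curves.
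\begin{itemize}
\item[(T)] $\pi_1\Ham(\Sigma')$ is finite, and it is trivial if $\partial\Sigma'\neq\emptyset$. See \cite[\S7.2]{Pol}; with boundary, combine \cite{ES} with Moser's argument.
\item[(F)] Given an open disc $B\subset\Sigma'$ and $\epsilon>0$, every element of $\Ham(\Sigma')$ sufficiently $C^0$-close to the identity is within Hofer distance $\epsilon$ of a map generated by a Hamiltonian supported in $B$. This is the fragmentation lemma \cite[Lemma 3.11]{CHS21}, stated there for $S^2$ and extended to all surfaces in \cite{CHMSS}.
\end{itemize}

For $d\geq d_0$ put
\[
\gamma_d(H)=c_d(H,0)/d,\qquad \eta_d=\gamma_d-\gamma_{d_0},\qquad \langle H\rangle=A^{-1}\int H\,dt\wedge\omega.
\]
Then $\gamma_d(0)=0$, and $\gamma_d(H)\to\langle H\rangle$ by the Weyl law. By \eqref{eq:lip},
\begin{equation}\label{eq:hofer}
\int_0^1\min(H_t-G_t)\,dt\leq\gamma_d(H)-\gamma_d(G)\leq\int_0^1\max(H_t-G_t)\,dt.
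\end{equation}

\begin{lem}\label{lem:hofer}
\begin{enumerate}
\item The number $\gamma_d(H)-\langle H\rangle$ depends only on the homotopy class, with fixed end points, of the path $(\phi_H^t)_{t\in[0,1]}$.
\item There is a constant $C_0$, independent of $d$, such that $|\eta_d(H)-\eta_d(G)|\leq\dH(\phi_H^1,\phi_G^1)+C_0$.
\item If $\partial\Sigma'\neq\emptyset$ and $H,G$ are supported in the interior of $\Sigma'$, then $|\gamma_d(H)-\gamma_d(G)|\leq\dH(\phi_H^1,\phi_G^1)$, where the distance is taken in $\Ham(\Sigma')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H^\lambda$ be a smooth family with a fixed time-one map. The function
\[
x\longmapsto\int_0^1\partial_\lambda H^\lambda(t,\phi^t_{H^\lambda}(x))\,dt
\]
is a Hamiltonian for the vector field $(d\phi^1_{H^\lambda})^{-1}\partial_\lambda\phi^1_{H^\lambda}=0$. So it is constant and equal to its mean, which is $\partial_\lambda\langle H^\lambda\rangle$. The orbit sets of $H^\lambda$ come in smooth families $\alpha^\lambda$, and along such a family the action has derivative $\int_{\alpha^\lambda}\partial_\lambda H^\lambda\,dt=d\,\partial_\lambda\langle H^\lambda\rangle$. Hence the null set $\Spec_d(H^\lambda,0)-d\langle H^\lambda\rangle$ does not depend on $\lambda$. Now use spectrality and continuity.

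(2) Suppose $\phi_H^1=\phi_F^1\circ\phi_G^1$. By (T), the path of $H$ is homotopic to that of a concatenation $G*F*R$, where $R$ belongs to a fixed finite list of Hamiltonians generating loops. The path of $G$ is homotopic to that of $G*0*0$. By (1) and \eqref{eq:hofer}, $|\eta_d(H)-\eta_d(G)|\leq\|F\|+\|R\|$.

(3) Argue in the same way with $R=0$. In this case the mean $\langle\cdot\rangle=\Cal/A$ depends only on the time-one map, and $\min F_t\leq0\leq\max F_t$.
\end{proof}

\begin{lem}\label{lem:small}
Given $d\geq d_0$ and $\epsilon>0$, there is an open disc $B$ in the interior of $\Sigma'$ such that $|\gamma_e(G)|\leq\epsilon$ for $d_0\leq e\leq d$ and all $G$ supported in $B$.
\end{lem}

\begin{proof}
Choose $L$, supported in $(\frac12,1)\times\Sigma$ and with $|L|\leq\epsilon/2$, such that $\phi_L^1$ is an irrational rotation near an interior point of $\Sigma'$. Near this point choose $B$ so that the discs $(\phi_L^1)^i(B)$, $0\leq i\leq d$, are disjoint. By Lemma \ref{lem:hofer}(1), we may assume that $G$ is supported in $(0,\frac12)\times B$. Lemma \ref{lem:constant} gives $\gamma_e(L+G)=\gamma_e(L)$. Apply \eqref{eq:hofer} twice.
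\end{proof}

\begin{prop}\label{prop:C0}
Fix $d\geq d_0$. Let $H_n$ be Hamiltonians supported in the interior of $\Sigma'$, and let $\theta_n\in\Ham(\Sigma')$ converge uniformly to the identity. Put $C=\limsup\dH(\phi^1_{H_n},\theta_n)$. If $\Sigma'$ is closed, then $\limsup|\eta_d(H_n)|\leq C+C_0$. If $\partial\Sigma'\neq\emptyset$, then $\limsup|\gamma_d(H_n)|\leq C$.
\end{prop}

\begin{proof}
Let $\epsilon>0$ and take $B$ from Lemma \ref{lem:small}. By (F), for large $n$ there is $G_n$ supported in $B$ with $\dH(\phi^1_{H_n},\phi^1_{G_n})\leq C+2\epsilon$. We have $|\gamma_d(G_n)|\leq\epsilon$ and $|\eta_d(G_n)|\leq2\epsilon$. Apply Lemma \ref{lem:hofer} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
An element of $\overline{\Ham}(\Sigma')$ has \emph{finite energy} if it is a $C^0$ limit of a Hofer-bounded sequence in $\Ham(\Sigma')$. Composition and inversion are $C^0$-continuous and $\dH$ is bi-invariant. So these elements form a normal subgroup, and it contains $\Ham(\Sigma')$. We show that it is proper.

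Take $B$ from Lemma \ref{lem:small} with $d=d_0$ and $\epsilon=1$. Choose disjoint discs $B_i\subset B$ converging to a point of $B$, and functions $f_i\geq0$ supported in $B_i$ with $\langle f_i\rangle=1$. Put $H_n=f_1+\dots+f_n$. The maps $\phi^1_{H_n}$ converge uniformly to some $\psi\in\overline{\Ham}(\Sigma')$.

Suppose that $\psi_n\to\psi$ with $\dH(\psi_n,\id)\leq C$. Extend all maps by the identity to the closed surface $\Sigma$, and apply Proposition \ref{prop:C0} there with $\theta_n=\psi_n^{-1}\circ\phi^1_{H_n}$. Since $\gamma_{d_0}(H_n)\leq1$, we get
\[
\limsup_{n\to\infty}\gamma_d(H_n)\leq C+C_0+1\qquad\text{for every }d.
\]
By \eqref{eq:hofer}, $\gamma_d(H_n)$ is non-decreasing in $n$, so this bound holds for all $n$ and $d$. Letting $d\to\infty$ gives $n\leq C+C_0+1$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calabi}]
The elements of $\overline{\Ham}(\Sigma')$ which are $C^0$ limits of Hofer--Cauchy sequences $(\phi_n)$ form a group containing all hameomorphisms. To such a limit we assign $\lim\Cal(\phi_n)$, which exists because $\Cal$ is Lipschitz for $\dH$. If this assignment is well defined, it is a homomorphism extending $\Cal$.

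Let $(\phi_n)$ and $(\psi_n)$ be two such sequences with the same limit. Write $\theta_n=\phi_n^{-1}\circ\psi_n=\phi^1_{G_n}$. This sequence is Hofer--Cauchy and converges uniformly to the identity. Fix $m$ and apply Proposition \ref{prop:C0} to the constant sequence $H_n=G_m$. For every $d$ we get
\[
|\gamma_d(G_m)|\leq\epsilon_m,\qquad\text{where }\epsilon_m=\limsup_{n\to\infty}\dH(\theta_m,\theta_n).
\]
By the Weyl law, $|\Cal(\theta_m)|\leq A\epsilon_m$, and this tends to zero. So the two sequences give the same value.
\end{proof}

\appendix

\section{Properties of the relative action spectrum}

\begin{lem}\label{lem:null}
The set $\Spec_d(H_+,H_-)$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
A pair of orbit sets $\alpha_\pm$ is described by its points $x\in\Sigma^{2d}$ over $t=0$, together with two permutations saying which point follows which. For $x'$ near $x$, follow the flow of $\partial_t+X_{H_\pm}$ for time one from each point of $x'$. Close up these arcs by short geodesics in the fibre, according to the permutations. Drag the chain $Z$ along with the resulting cycles.

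Then \eqref{eq:action} becomes a smooth function of $x'$. Its derivative is obtained by contracting $\omega_\phi+dH_\pm\wedge dt$ with the variation and integrating over the cycles. The flow lines contribute nothing. So every $x'$ which describes a pair of orbit sets with the same permutations is a critical point. The spectrum is thus covered by the critical values of countably many smooth functions, and Sard's theorem applies.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\phi$ be rational. Let $\alpha_\pm^n$ be collections of loops in $Y_\phi$, parametrized by $t$ and of total period $d$, such that
\[
\int|\dot\alpha^n_\pm-\partial_t-X_{H_\pm}|^2\,dt\longrightarrow0.
\]
Let $\partial Z^n=\alpha^n_+-\alpha^n_-$, and suppose that the corresponding numbers \eqref{eq:action} converge to $c\in\R$. Then $c\in\Spec_d(H_+,H_-)$. In particular, the spectrum is closed.
\end{lem}

\begin{proof}
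Cutting $\alpha_\pm^n$ at $t=0$ gives $d$ paths in $\Sigma$ which are bounded in $W^{1,2}$. Pass to a subsequence along which the end points are matched in the same way and the paths converge uniformly. The limits solve Hamilton's equation, so they form orbit sets $\alpha_\pm$.

Join $\alpha_\pm^n$ to $\alpha_\pm$ by short geodesics in the fibres. The loops have bounded length, so the areas of the resulting cylinders tend to zero. Attaching these cylinders to $Z^n$ gives chains with boundary $\alpha_+-\alpha_-$ whose actions converge to $c$. These actions lie in a single coset of the discrete period group of $\omega_\phi$. Hence they equal $c$ for large $n$.
\end{proof}

\end{document}
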